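\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\VarC}{\mathcal{V}ar_{\CC}}
\newcommand{\sPic}{\mathcal{P}ic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
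\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Motives of singular moduli spaces of Lie algebroid connections]{Lie algebroid connections, piecewise isomorphisms and motives of singular moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective complex curve of genus $g$ and let $G$ be a connected reductive group. We prove that rank one Lie algebroids on $X$ of the same degree, smaller than $2-2g$, have piecewise isomorphic moduli spaces of semistable $G$-connections, for every topological type. In particular these spaces have the same class in the Grothendieck ring of varieties. Their intersection cohomologies are isomorphic pure Hodge structures, and their integral Voevodsky motives depend only on the underlying line bundle. This extends a theorem of Alfaya and Oliveira on vector bundles of coprime rank and degree. We then show that two further extensions are false. In rank $3$ and degree $0$, for algebroids of sufficiently negative even degree, the Voevodsky motive determines the line bundle up to countably many choices. For Lie algebroids of higher rank, even the dimension of the moduli space depends on the algebroid structure.
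\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about how the moduli space of connections for a Lie algebroid $\cL=(L,[\cdot\,,\cdot],\delta)$ on a smooth projective complex curve $X$ of genus $g$ changes with $\cL$. If $L$ is a line bundle of degree smaller than $2-2g$, then $\cL$-connections are $L^{-1}$-twisted Higgs fields when the anchor $\delta:L\to T_X$ vanishes. Otherwise they are meromorphic connections with poles bounded by the divisor of $\delta$. Alfaya and Oliveira \cite{AO} discovered that, for vector bundles of coprime rank and degree, the motives of all these moduli spaces depend on $\cL$ only through $\deg(L)$. Their proof relies on the smoothness of the moduli spaces. We study what happens in the presence of singularities, for any reductive structure group.

\subsection{On the singular moduli spaces of Lie algebroid connections}

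Let $G$ be a connected reductive complex group and let $d\in\pi_1(G)$. Write $\cM_\cL(G,d)$ for the moduli space of semistable $\cL$-connections on principal $G$-bundles of type $d$, and $\cM_\cL(r,d)$ when $G=\GL_r$. Two varieties are \emph{piecewise isomorphic} if they have finite partitions into locally closed subvarieties which are isomorphic in pairs. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cL$ and $\cL'$ be Lie algebroids on $X$ whose underlying bundles $L$ and $L'$ are line bundles with $\deg(L)=\deg(L')<2-2g$. For every $g$, $G$ and $d$, the following hold.
\begin{enumerate}
\item $\cM_\cL(G,d)$ and $\cM_{\cL'}(G,d)$ are piecewise isomorphic, in a way which preserves singularities (Definition \ref{def:equising}). Hence
\[[\cM_\cL(G,d)]=[\cM_{\cL'}(G,d)]\]
in the Grothendieck ring $K(\VarC)$, with no localisation or completion.
\item For every $k$, the rational Hodge structures $IH^k(\cM_\cL(G,d))$ and $IH^k(\cM_{\cL'}(G,d))$ are pure of weight $k$ and isomorphic. If $g\geq2$, then $IH^k(\cM_\cL(r,d))\cong IH^k(\cM_{\cL'}(r,d'))$ for all integers $d,d'$.
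\item If $L\cong L'$, then $\cM_\cL(G,d)$ and $\cM_{\cL'}(G,d)$ have isomorphic integral Voevodsky motives, both with and without compact support. They also have isomorphic Chow groups, and their integral cohomology rings are isomorphic compatibly with mixed Hodge structures.
\end{enumerate}
\end{theorem}

The bound on the degree is optimal. For the trivial algebroid on $L$ and $r=1$, the moduli space is $\Pic^d(X)\times H^0(L^{-1})$, and its dimension is not determined by $\deg(L)$ when $2-2g\leq\deg(L)\leq0$.

\subsection{The coprime case and other earlier work}

For $G=\GL_r$, $\gcd(r,d)=1$ and $g\geq2$, Theorem 1.6 of \cite{AO} gives the equality of classes in the dimensional completion $\hat K(\VarC)$, an isomorphism of Voevodsky motives, and the independence of the $E$-polynomial of the coprime degree. The fixed determinant case is treated in \cite[\S9]{AO}. The proof has two steps. The Hodge moduli space degenerates $\cL$-connections to twisted Higgs bundles, and then the Bia{\l}ynicki-Birula decompositions for two twisting bundles are compared. We keep this plan.

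The first step was preceded by the motivic non-abelian Hodge correspondence of Hoskins and Pepin Lehalleur \cite{HL}, for smooth moduli spaces, and by that of Fedorov, A.~Soibelman and Y.~Soibelman \cite{FSS}, for classes of stacks in a completed ring. Comparisons of cohomology along Hodge families can be found in \cite{dCFH,FHZ2}. For reductive groups, the meromorphic Hodge moduli space was constructed by Fernandez Herrero and Zhang \cite{FHZ1}; see also \cite{GP} for other Lie algebroids. It is \'etale locally a product by a theorem of de Cataldo, Fernandez Herrero and Ib\'a\~nez N\'u\~nez \cite{dCFHI}, which is analogous to a result of Simpson \cite[\S9]{Si}. The independence of $d$ in Theorem \ref{thm:main}(2) is deduced from the corresponding theorem of Maulik and Shen \cite{MS} for twisted Higgs bundles.

\subsection{The contribution of this paper}

On a singular variety the attracting sets of a $\CC^*$-action are not affine bundles, so they cannot be compared by counting dimensions. We use instead that an attracting set is determined by the equivariant formal neighbourhood of the fixed points to which it flows. For the Hodge family this leads to a version of \cite[Theorem 1.5]{AO} and \cite[Theorem B.1]{HL} for singular varieties (Theorem \ref{thm:family}).

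Changing the line bundle is more delicate. A strictly polystable fixed point admits many gradings, and twisting its graded pieces by line bundles gives a result which depends on the grading. We single out a canonical grading. We then prove that twisting along it identifies the residual gerbes of the two moduli stacks, together with their formal neighbourhoods, over every scheme-theoretic point of the fixed locus.

In view of \cite{AO}, one would expect part (3) of Theorem \ref{thm:main} to hold without the assumption $L\cong L'$. This is false.

\begin{theorem}\label{thm:dependence}
Let $g\geq2$, let $\ell\geq4g+2$ be even, and let $\cL$ be a rank one Lie algebroid of degree $-\ell$. Only countably many $L'\in\Pic^{-\ell}(X)$ underlie a Lie algebroid $\cL'$ for which there is an isomorphism of mixed Hodge structures
\[H^{2\ell+4}(\cM_{\cL'}(3,0),\QQ)\cong H^{2\ell+4}(\cM_{\cL}(3,0),\QQ).\]
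In particular, the rational Voevodsky motive of $\cM_\cL(3,0)$ determines $L\in\Pic^{-\ell}(X)$ up to countably many choices.
\end{theorem}

For the algebroids $T_X(-D)\subset T_X$, the two theorems give the following.

\begin{corollary}
Let $D>0$ be a divisor on $X$, not necessarily reduced. Up to piecewise isomorphism, the moduli space of semistable $G$-connections of type $d$ with poles bounded by $D$ depends only on $\deg(D)$. Its Voevodsky motive depends only on the linear equivalence class of $D$, but in general not only on $\deg(D)$.
\end{corollary}

The remaining hypothesis is that $\cL$ has rank one. In \cite[Remark 4.13]{AO} it is expected that the Hodge moduli space is still a smooth semiprojective family for Lie algebroids on a polystable bundle $V$ with $\mu(V)<2-2g$. By \cite[Theorem 1.5]{AO}, the moduli space $\cM_\cL(r,d)$ of flat connections would then have the same class as the moduli space $\cM^{\Dol}_{V^*}(r,d)$ of $V^*$-twisted Higgs bundles. This fails for every such $V$ of rank at least two.

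\begin{theorem}\label{thm:higher}
Let $g\geq2$ and let $V$ be a vector bundle with $\rk(V)\geq2$ and $\mu_{\max}(V)<2-2g$. For a Lie algebroid $\cL$ on $V$, let $c(\cL)$ be the rank of its differential $d_\cL:H^0(V^*)\to H^0(\Lambda^2V^*)$. Then, for all $r\geq1$ and all $d$,
\[\dim\cM_\cL(r,d)\leq\dim\cM^{\Dol}_{V^*}(r,d)-c(\cL).\]
If $V$ is semistable, then $c(\cL)>0$ for some $\cL$. If $\mu_{\max}(V)<-2g$, then $c(\cL)>0$ unless both the bracket and the anchor vanish. Whenever $c(\cL)>0$, the two moduli spaces have different classes in $\hat K(\VarC)$.
\end{theorem}

\subsection{Organization}

Section \ref{sec:moduli} collects what we need about the moduli spaces. Section \ref{sec:family} deals with singular $\CC^*$-varieties, and Section \ref{sec:twist} with the change of twisting line bundle. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, Theorem \ref{thm:dependence} in Section \ref{sec:dependence}, and Theorem \ref{thm:higher} in Section \ref{sec:higher}.

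\subsection{Open questions}

We have not determined all the pairs $(G,d)$ for which the Voevodsky motive depends on $L$. In particular, we leave open the case of rank $2$ and even degree. It would also be interesting to describe the extensions of Hodge structures behind Theorem \ref{thm:dependence} explicitly in terms of $L$.

\section{Moduli spaces of Lie algebroid connections on principal bundles}\label{sec:moduli}

Varieties are reduced, but they may be reducible or empty. Until Section \ref{sec:higher}, $\cL=(L,[\cdot\,,\cdot],\delta)$ has rank one, and we write
\[N=L^{-1},\qquad \ell=\deg(N)>2g-2.\]
For $\lambda\in\CC$, a \emph{$(\lambda,\cL)$-connection} on a $G$-bundle $P$ is an $\cO_X$-linear map $\nabla$ from $L$ to the Atiyah bundle of $P$ which lifts $\lambda\delta$. It is automatically flat. For $\lambda\delta=0$ it is a Higgs field $\varphi\in H^0(\ad P\otimes N)$. Semistability is Ramanathan's condition, imposed on the parabolic reductions compatible with $\nabla$.

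Let $\fM^{\Hod}_\cL(G,d)$ be the stack of semistable triples $(P,\nabla,\lambda)$ of type $d$. The group $\CC^*$ acts by $t\cdot(P,\nabla,\lambda)=(P,t\nabla,t\lambda)$. The fibre over $\lambda=0$ is the stack $\fM^{\Dol}_N(G,d)$ of semistable $N$-twisted Higgs bundles.

\begin{proposition}\label{prop:moduli}\mbox{}
\begin{enumerate}
\item $(P,\nabla)$ is semistable if and only if the induced object $(\ad P,\ad\nabla)$ is.
\item $\fM^{\Hod}_\cL(G,d)$ is smooth and of finite type over $\Aone$, with affine diagonal. It has a quasi-projective good moduli space $\pi:\cM^{\Hod}_\cL(G,d)\to\Aone$, in which $\lim_{t\to0}t\cdot y$ exists for every point $y$.
\item The vector field $\partial/\partial\lambda$ lifts, locally on $\cM^{\Hod}_\cL(G,d)$, to a derivation of the structure sheaf.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\delta\neq0$, then $\cL\cong T_X(-D)$ with $D>0$ \cite[\S3.5]{AO}. In this case (1) and (2) are proved in \cite{FHZ1}; the limits are provided by the semistable reduction theorem of that paper.

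If $\delta=0$, the Hodge stack is $\fM^{\Dol}_N(G,d)\times\Aone$. An inclusion $N\subset K_X(D)$ makes $\fM^{\Dol}_N(G,d)$ a closed invariant substack of $\fM^{\Dol}_{K_X(D)}(G,d)$, so only smoothness needs proof. The obstructions lie in $\HH^2(\ad P\to\ad P\otimes N)$. This space is dual to the space of maps of Higgs bundles $(N\otimes K_X^{-1},0)\to(\ad P,\ad\varphi)$, which vanishes by (1).

By \cite[Theorem 1.1]{dCFHI}, the good moduli space of a smooth stack with affine diagonal over a smooth base is \'etale locally a product over the base. Surjectivity of the map of coherent sheaves $\partial\mapsto\partial(\lambda)$ can be checked \'etale locally, so (3) follows.
\end{proof}

Good moduli spaces commute with base change and inherit normality \cite{Alp}. So the fibres of $\pi$ over $0$ and $1$ are the normal varieties $\cM^{\Dol}_N(G,d)$ and $\cM_\cL(G,d)$. Over each geometric point of the moduli space there is a unique closed point of the stack, which we call \emph{polystable}. Its automorphism group is reductive. Finally, the Hitchin map of $\cM^{\Dol}_N(G,d)$ is proper \cite{Fal,Sch} and equivariant for a linear $\CC^*$-action with positive weights on its base.

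\section{Motives of singular varieties with a contracting action}\label{sec:family}

\subsection{Attracting sets}

\begin{definition}\label{def:equising}
A piecewise isomorphism between $Y$ and $Y'$ is \emph{equisingular} if the following holds for each pair of corresponding pieces $Z\cong Z'$. There are smooth morphisms $Y\leftarrow W\to Y'$ of the same relative dimension, and a morphism $Z\to W$ lifting both $Z\to Y$ and $Z\cong Z'\to Y'$.
\end{definition}

Such piecewise isomorphisms can be composed, by refining partitions and taking fibre products. They preserve local dimensions. They also identify $IC_Y|_Z$ with $IC_{Y'}|_{Z'}$ as complexes of mixed Hodge modules \cite{Sai}.

Call a $\CC^*$-variety $Y$ \emph{contracting} if all limits $\lim_{t\to0}t\cdot y$ exist and $Y$ has an equivariant locally closed embedding in the projective space of a representation. By Sumihiro's theorem \cite{Sum}, the embedding exists when $Y$ is normal and quasi-projective. So the Hodge and Dolbeault moduli spaces are contracting.

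Let $U=\Spec R$ be a $\Gm$-scheme of finite type over a field, where $R_i$ consists of the functions with $f(t\cdot y)=t^if(y)$. Let $V$ be a closed subscheme of the fixed locus, with ideal $\mathfrak a$. Its \emph{attracting scheme} is
\[U^+_V=\Spec R/(R_{<0},\mathfrak a_0).\]
Its points are those whose limit lies in $V$. Its coordinate ring is non-negatively graded, and the image of $\mathfrak a$ is the part of positive degree. So the part of degree $i$ does not change if we divide by $\mathfrak a^n$ with $n>i$. Therefore
\begin{equation}\label{eq:formal}
\text{$U^+_V$ is functorially determined by the system of graded rings $R/\mathfrak a^n$.}
\end{equation}
If $U$ is an invariant open subset of $Y$, it contains every point of $Y$ whose limit lies in $U$.

\begin{lemma}\label{lem:filtration}
A contracting variety has a finite filtration by closed subsets whose successive differences are of the form $U^+_V$, with $U$ an invariant affine open subset.
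\end{lemma}

\begin{proof}
Embed $Y$ in $\mathbb P(\bigoplus_wE_w)$, where $E_w$ has weight $w$. The non-vanishing loci of the semi-invariant forms which vanish on $\overline Y\setminus Y$ give an invariant affine open cover. The subsets $Y_w=Y\cap\mathbb P(E_{\geq w})$ are closed. On $Y_w\setminus Y_{w+1}$ the limit map is the linear projection to $Y\cap\mathbb P(E_w)$, so it is a morphism. Filter $Y\cap\mathbb P(E_w)$ by closed subsets whose differences are closed in invariant affine open subsets of $Y$, and take preimages.
\end{proof}

We need a graded form of Artin approximation, of the kind used in \cite{AHR}.

\begin{lemma}\label{lem:approx}
Let $R,R'$ be finitely generated $\ZZ$-graded algebras over a field, with homogeneous ideals $I,I'$ and compatible graded isomorphisms $\psi_n:R'/I'^n\to R/I^n$. There are a graded \'etale $R$-algebra $S$ with $S/IS=R/I$, and a graded map $f:R'\to S$ lifting $\psi_1$, which induces isomorphisms $R'/I'^n\to S/I^nS$ for all $n$. In particular, $f$ is \'etale on an invariant open neighbourhood of $\Spec S/IS$.

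If $\lambda'\in R'$ and $\lambda\in R$ are homogeneous of the same degree and $\psi_n(\lambda')=\lambda$ for all $n$, one can also require $f(\lambda')=\lambda$.
\end{lemma}

\begin{proof}
Put $J=I\cap R_0$. The algebra $\bigoplus_n(I^n)_0$ is finitely generated, and each $\bigoplus_n(I^n)_i$ is a finite module over it. Hence the filtrations $(I^n)_i$ and $J^nR_i$ of the finite $R_0$-module $R_i$ are cofinal. So the $\psi_n$ give a graded map $R'\to R\otimes_{R_0}\hat R_0$, where $\hat R_0$ is the $J$-adic completion.

By Popescu's theorem \cite[Tag 07GC]{Stacks}, $\hat R_0$ is a filtered colimit of smooth $R_0$-algebras. The map, together with the equation $\lambda'\mapsto\lambda$, is defined over one of them, say $C$. By \cite[Tag 07M7]{Stacks}, the map $C\to R_0/J^2$ lifts to $C\to C'$, where $C'$ is \'etale over $R_0$ and $C'/J^2C'=R_0/J^2$. Let $S=R\otimes_{R_0}C'$, so that $S/I^nS=R/I^n$ for all $n$.

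The resulting map $f:R'\to S$ induces $\psi_2$. So it induces surjections $f_n:R'/I'^n\to R/I^n$. Then $\psi_n^{-1}f_n$ is a surjective endomorphism of a Noetherian ring, hence bijective.
\end{proof}

\subsection{Invariance of the motive in equivariant families}

We use the six operations on integral cdh-motives \cite{CD}. If $a$ is the structure map of a complex variety $Y$, its Voevodsky motive is $M(Y)=a_!\omega_Y$, where $\omega_Y=a^!\ZZ$. Its compactly supported motive $M^c(Y)$ is the dual of $a_!\ZZ$, and $\mathrm{CH}_i(Y)=\Hom(\ZZ(i)[2i],M^c(Y))$.

\begin{theorem}\label{thm:family}
Let $Y$ be a contracting variety and let $\pi:Y\to\Aone$ be equivariant for the standard action on $\Aone$, with fibres $Y_t$. Suppose that $\partial/\partial\lambda$ lifts locally to a derivation of $\cO_Y$. Then:
\begin{enumerate}
\item there is an equisingular piecewise isomorphism between $Y_0$ and $Y_1$;
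\item $M^c(Y_0)\cong M^c(Y_1)$, and $IH^\bullet_c(Y_0)\cong IH^\bullet_c(Y_1)$ as mixed Hodge structures;
\item each inclusion $Y_t\subset Y$ induces isomorphisms on integral Voevodsky motives and on integral cohomology.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z=U^+_V$ be a piece of the filtration in Lemma \ref{lem:filtration}, with $U=\Spec R$. As $U$ is affine, $R$ has a derivation $\partial$ with $\partial\lambda=1$. Taking a homogeneous component, we may assume that $\partial$ has degree $-1$. Consider the ring homomorphism
\[R\longrightarrow(R/\lambda)[[\lambda]],\qquad f\longmapsto\sum_{n\geq0}\frac{\lambda^n}{n!}\,(\partial^nf\bmod\lambda).\]
It fixes $\lambda$ and is the identity modulo $\lambda$. The composite $R/\lambda\to\lambda^nR/\lambda^{n+1}R\to\lambda^n(R/\lambda)$ is bijective and its first arrow is onto. So we get graded isomorphisms $R/\lambda^n\cong(R/\lambda)[\lambda]/\lambda^n$.

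Put $U_0=U\cap Y_0$. Lemma \ref{lem:approx} gives equivariant \'etale maps over $\Aone$
\begin{equation}\label{eq:roof}
U\longleftarrow W\longrightarrow U_0\times\Aone
\end{equation}
which are isomorphisms over $\lambda=0$. Since $V\subset U_0$, \eqref{eq:formal} shows that they induce isomorphisms
\[Z\cong W^+_V\cong Z_0\times\Aone,\qquad Z_0=Z\cap Y_0.\]
Restricting to $\lambda=1$ proves (1).

Let $c:\Aone\to\Spec\CC$ be the structure map. The functor $c^*$ is fully faithful, both on motives and on complexes of mixed Hodge modules. So the objects in its essential image, which we call constant, are stable under extensions. Let $\mathcal F$ be the unit motive on $Y$ or the intersection complex of $Y$. By \eqref{eq:roof}, $\mathcal F|_Z$ is pulled back from $Z_0$. Hence $(\pi|_Z)_!(\mathcal F|_Z)$ is constant, by base change. The localisation triangles of the filtration show that $\pi_!\mathcal F$ is constant.

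The images of the varieties $W$ cover $Y$, so the intersection complex of $Y$ restricts to that of each $Y_t$, up to the usual shift. Taking the fibres of $\pi_!\mathcal F$ at $0$ and $1$ now gives (2).

For (3), let $i:Y_t\to Y$ be the inclusion, and let $\cK_Y$ be the cone of $i_*\omega_{Y_t}\to\omega_Y$. We must show that $a_!\cK_Y=0$. The formation of $\cK_Y$ commutes with \'etale pullback over $\Aone$. Moreover $\cK_{U_0\times\Aone}=\omega_{U_0}\boxtimes\cK_{\Aone}$, by relative purity. So \eqref{eq:roof} gives
\[\cK_Y|_Z\cong(\omega_{U_0}|_{Z_0})\boxtimes\cK_{\Aone}.\]
Now $c_!\cK_{\Aone}$ is the cone of $M(\{t\})\to M(\Aone)$, which is zero. By the K\"unneth formula, $(a|_Z)_!(\cK_Y|_Z)=0$ for every piece $Z$. Hence $a_!\cK_Y=0$. The same argument with constructible complexes of abelian groups shows that $i$ is an isomorphism on integral homology, and therefore on cohomology.
\end{proof}

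\section{Independence of the twisting line bundle}\label{sec:twist}

Let $N$ and $N'$ be line bundles of degree $\ell>2g-2$. Write $\fM=\fM^{\Dol}_N(G,d)$, let $p:\fM\to\cM$ be its good moduli space, and let $F\subset\cM$ be the reduced fixed locus. Put $\fX=[\fM/\Gm]$. A prime denotes the corresponding object for $N'$. Geometric points are taken over any algebraically closed extension of $\CC$.

\subsection{Gradings and twists}

An object of $\fX$ over a scheme $T$ is a triple $x=(P,\Lambda,\varphi)$. Here $P$ is a $G$-bundle on $X\times T$, $\Lambda$ is a line bundle on $T$, and $\varphi$ is a fibrewise semistable section of $\ad P\otimes N\otimes\Lambda$. A \emph{grading of weight $m>0$} is a homomorphism $\gamma:\mathbb G_{m,T}\to\Aut(x)$ which acts on $\Lambda$ with weight $m$. For $G=\GL_r$ this is essentially a structure of variation of Hodge structure, as in \cite[\S6.1]{AO}.

Since $\Pic^0(X)$ is divisible, we can choose line bundles $\Xi_m$ of degree zero with
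\[\Xi_1=N'\otimes N^{-1},\qquad \Xi_{km}^{k}\cong\Xi_m.\]
Given a grading of weight $m$, let $P'$ be the twist of $P$ by the $\Gm$-torsor of $\Xi_m$, via $\gamma$. If $\ad P=\bigoplus_jE_j$ is the weight decomposition, then
\[\ad P'=\bigoplus_jE_j\otimes\Xi_m^j.\]
The field $\varphi$ is a section of $E_{-m}\otimes N\otimes\Lambda=(E_{-m}\otimes\Xi_m^{-m})\otimes N'\otimes\Lambda$. So it defines an $N'$-twisted field $\varphi'$ on $P'$. We call $x'=(P',\Lambda,\varphi')$, with its induced grading, the \emph{twist} of $(x,\gamma)$. Replacing $\gamma$ by a positive power does not change $x'$ up to isomorphism.

\begin{lemma}\label{lem:twist}
Twisting is an equivalence between the stacks of objects of $\fX$ and of $\fX'$ with a grading of weight $m$.
\end{lemma}

\begin{proof}
The inverse is the twist by $\Xi_m^{-1}$. The topological type is preserved, since $\Xi_m$ can be deformed to $\cO_X$. Suppose that the twist of a geometric point is unstable. By Proposition \ref{prop:moduli}(1), $(\ad P',\ad\varphi')$ is unstable. Its maximal destabilising subbundle is unique and does not change when $\varphi'$ is rescaled, so it is graded. Twisting it back gives an $\ad\varphi$-invariant subbundle of $\ad P$ of the same positive degree. This is a contradiction.
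\end{proof}

Fix a faithful representation of $G$. Its trace form gives a bilinear form on $H^0(\ad P)$. By pullback we get an invariant form on $\Lie\Aut(x)$, for each geometric point $x$ of $\fX$. We say that a grading $\gamma$ is \emph{balanced} if its generator is orthogonal to $\Lie\Aut(P,\varphi)$.

By invariance, the generator is always orthogonal to the nonzero weight spaces of $\gamma$. So the condition only involves the automorphisms which commute with $\gamma$. In particular it is preserved by twisting.

\begin{lemma}\label{lem:balanced}
Let $x$ be a polystable geometric point lying over $F$.
\begin{enumerate}
\item $x$ has a balanced grading, unique up to taking powers, and this grading is central in $\Aut(x)$.
\item The corresponding twist $x'$ is polystable and lies over $F'$. Twisting identifies $\Aut(x)$ with $\Aut(x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The polystable objects $(P,t\varphi)$ have the same image in $\cM$, so they are isomorphic. Hence $x$ is closed in $\fX$, and there is an exact sequence of reductive groups
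\[1\longrightarrow H=\Aut(P,\varphi)\longrightarrow\tilde H=\Aut(x)\longrightarrow\Gm\longrightarrow1.\]
An automorphism of a vector bundle on $X$ has constant characteristic polynomial. So the kernel of the action of $H$ on a fibre of the associated vector bundle is a normal unipotent subgroup, and hence trivial. It follows that the trace form is nondegenerate on $\Lie H$.

The orthogonal complement of $\Lie H$ in $\Lie\tilde H$ is therefore an $\tilde H$-stable line which maps isomorphically to $\Lie\Gm$. So $\tilde H$ acts trivially on it. In particular it lies in the Lie algebra of a maximal torus $\tilde T$, where it is the orthogonal complement of $\Lie(\tilde T\cap H)$. The form is integral on cocharacters, so this line is rational. It is thus the Lie algebra of a central one-parameter subgroup.

(2) Since $x'$ is graded, its image $v\in\cM'$ is fixed. The stack $[p'^{-1}(v)/\Gm]$ has a point as good moduli space. By \cite[Theorem 4.12]{AHR}, it has the form $[Z/\Gamma]$ with $Z$ affine and $\Gamma$ reductive. Then $x'$ is a point $z\in Z$, and its grading is a cocharacter of $\Gamma$ fixing $z$. Let $\Gamma_0$ be the centraliser of this cocharacter. By Lemma \ref{lem:twist} and (1), the stabiliser of $z$ in $\Gamma_0$ is $\tilde H$.

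Luna's criterion \cite{Lu} says that $\Gamma z$ is closed if and only if $\Gamma_0z$ is closed. Suppose that they are not. A boundary point of $\Gamma_0z$ has a stabiliser in $\Gamma_0$ of dimension greater than $\dim\tilde H$. Twist back the graded family parameterised by $\overline{\Gamma_0z}$. We find a specialisation of $x$ whose automorphism group has dimension greater than $\dim\tilde H$. This is impossible, because $x$ is closed.

So $x'$ is polystable. Its grading is balanced, hence central by (1). The last assertion now follows from Lemma \ref{lem:twist}.
\end{proof}

By symmetry, the balanced twist defines a bijection $\tau$ from the geometric points of $F$ to those of $F'$.

Let $v$ be a scheme-theoretic point of $F$ with residue field $K$. We view it as a $K$-point of $\cM_K$. Let $\cG_v\subset\fX_K$ be the residual gerbe of the unique closed point over $v$. It is a closed substack of $\fX_K$, and a gerbe over $K$ with reductive stabilisers.

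\begin{proposition}\label{prop:fixed}
The bijection $\tau$ is a piecewise isomorphism between $F$ and $F'$. For every $v$, twisting gives an isomorphism $\cG_v\cong\cG'_{\tau(v)}$ over $K$. Under it the line bundles $\Lambda$ correspond, and the normal bundles in $\fX_K$ and $\fX'_K$ are isomorphic.
\end{proposition}

\begin{proof}
The balanced grading of least weight is unique and central. So it descends to a grading of the universal object over $\cG_v$. These data spread out to a dense open subset $V$ of $\overline{\{v\}}$. That is, there is a closed substack $\cG_V\subset[p^{-1}(V)/\Gm]$ which is a gerbe over $V$, with a grading which is balanced at every geometric point. Its geometric fibres are closed, so they are the polystable points.

Twisting the universal object gives a morphism $\cG_V\to\fX'$ over $B\Gm$. Trivialising $\Lambda$ and passing to moduli spaces, we get a morphism $V\to F'$ which agrees with $\tau$. By Noetherian induction, $\tau$ is a morphism on each piece of a finite partition. In characteristic zero, an injective morphism of varieties is an isomorphism onto its image on each piece of a further partition. This proves the first claim. Twisting and twisting back give inverse maps between $\cG_v$ and $\cG'_{\tau(v)}$, and they do not change $\Lambda$.

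It suffices to compare the normal bundles over $\overline K$. Indeed, their isomorphisms form a Zariski open subset of a finite-dimensional vector space over the infinite field $K$. Over $\overline K$ the normal bundle is the representation $\HH^1(\ad P\to\ad P\otimes N\otimes\Lambda)$ of $\tilde H$. Write $\ad P=\bigoplus_\rho\rho\otimes E_\rho$, where $\rho$ runs over the irreducible representations of $\tilde H$. We have $\HH^0=\Lie H$ and $\HH^2=0$. So in the representation ring
\[[\HH^1]=[\Lie H]+\sum_\rho\Big(\chi(E_\rho\otimes N)\,[\rho\otimes\Lambda]-\chi(E_\rho)\,[\rho]\Big).\]
Twisting replaces $N$ by $N'$ and tensors each $E_\rho$ by a line bundle of degree zero. By Riemann--Roch, the right-hand side does not change.
\end{proof}

\subsection{Comparison of the attracting sets}

\begin{lemma}\label{lem:local}
The infinitesimal neighbourhoods of $v$ in $\cM_K$ and of $\tau(v)$ in $\cM'_K$ are compatibly and $\Gm$-equivariantly isomorphic over $K$.
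\end{lemma}

\begin{proof}
We linearise as in the proof of \cite[Theorem 1.2]{AHR}. Write $\cG=\cG_v$, let $\cI$ be its ideal in $\fX_K$, and let $\fX_n$ be defined by $\cI^{n+1}$. Coherent sheaves on $\cG$ form a semisimple category and have no higher cohomology. The cotangent complex $\mathbb L_{\cG/K}$ is a vector bundle in degree $1$. So the obstruction groups $\Ext^1(\mathbb L_{\cG/K},\cI^n/\cI^{n+1})$ vanish, and the identity of $\cG$ extends to compatible retractions $\fX_n\to\cG$. They are affine, because $\fX_n$ is a nilpotent thickening of $\cG$.

Choose compatible splittings of $\cI/\cI^{n+1}\to\cI/\cI^2$ over $\cG$. Since $\fX_K$ and $\cG$ are smooth, they identify $\fX_n$ with the $n$-th neighbourhood of the zero section in the normal bundle. Moreover $\Lambda|_{\fX_n}$ is compatibly isomorphic to the pullback of $\Lambda|_\cG$, because $H^1(\cG,\cI^n/\cI^{n+1})=0$. Proposition \ref{prop:fixed} therefore gives compatible isomorphisms $\fX_n\cong\fX'_n$ over $B\Gm$.

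Let $\mathcal J$ be the pullback of $\cI$ to $\fM_K$. Trivialise $\Lambda$ and take global functions. As $p_*$ is exact, we obtain compatible graded isomorphisms
\[\cO_{\cM_K}/p_*\mathcal J^{n+1}\cong\cO_{\cM'_K}/p'_*\mathcal J'^{\,n+1}.\]
The algebra $\bigoplus_np_*\mathcal J^n$ is finitely generated \cite[Theorem 4.16]{Alp}. So the ideals $p_*\mathcal J^n$ are cofinal with the powers of the maximal ideal $p_*\mathcal J$ of $v$. The same holds for $\tau(v)$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:twist}
If $\deg(N)=\deg(N')>2g-2$, there is an equisingular piecewise isomorphism between $\cM^{\Dol}_N(G,d)$ and $\cM^{\Dol}_{N'}(G,d)$.
\end{theorem}

\begin{proof}
Let $v$ and $K$ be as above. Choose invariant affine open neighbourhoods $U$ of $v$ and $U'$ of $\tau(v)$. Lemmas \ref{lem:local} and \ref{lem:approx} give equivariant \'etale maps $U_K\leftarrow W_K\to U'_K$ and a fixed $K$-point of $W_K$ over $v$ and $\tau(v)$. By \eqref{eq:formal}, these maps identify the attracting schemes of the three points.

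Let $V$ be a small smooth dense open subset of $\overline{\{v\}}$, on which $\tau$ is an isomorphism onto its image. Shrink $U$ and $U'$ so that $V$ and $\tau(V)$ are closed in them. The attracting schemes of $v$ and $\tau(v)$ are the generic fibres of $U^+_V\to V$ and $U'^+_{\tau(V)}\to\tau(V)$. After further shrinking, everything spreads out over $V$. We get \'etale maps
\[U\times V\longleftarrow W\longrightarrow U'\times V,\]
an isomorphism $U^+_V\cong U'^+_{\tau(V)}$, and a map $U^+_V\to W$ lifting both inclusions. The maps from $W$ to $\cM$ and $\cM'$ are smooth of relative dimension $\dim V$.

By Noetherian induction, finitely many such $V$ partition $F$. Their images partition $F'$. Since all limits exist, the corresponding attracting sets partition $\cM$ and $\cM'$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:moduli}, Theorem \ref{thm:family} applies to the Hodge moduli spaces of $\cL$ and $\cL'$. Together with Theorem \ref{thm:twist}, it gives equisingular piecewise isomorphisms between consecutive terms of the sequence
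\[\cM_\cL(G,d),\quad\cM^{\Dol}_{L^{-1}}(G,d),\quad\cM^{\Dol}_{L'^{-1}}(G,d),\quad\cM_{\cL'}(G,d).\]
This proves (1). If $L\cong L'$, the two middle terms coincide, and Theorem \ref{thm:family} gives (3).

For (2) we may treat the components of each dimension separately, so that $IH^\bullet$ and $IH^\bullet_c$ are Poincar\'e dual. By Theorem \ref{thm:family}(2), it is enough to consider the two Dolbeault spaces. The direct image of the intersection complex under the proper Hitchin map is pure and $\CC^*$-equivariant. Its hypercohomology equals its stalk at the origin, because the action contracts the base. So $IH^k$ has weights $\geq k$ and also weights $\leq k$.

By Theorem \ref{thm:twist} and additivity over the pieces, the classes $\sum_k(-1)^k[IH^k_c]$ of the two spaces agree in the Grothendieck group of polarisable Hodge structures. This category is semisimple, and the weight determines $k$. Hence the Hodge structures are isomorphic in each degree.

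Finally, let $g\geq2$ and $G=\GL_r$. If $N$ is effective of degree greater than $2g-2$, then the direct image of the intersection complex under the Hitchin map is independent of $d$, as a complex of mixed Hodge modules \cite[Theorems 0.1 and 0.4]{MS}. Comparing with such an $N$ of degree $-\deg(L)$ gives the last assertion of (2).
\end{proof}

\section{Dependence of the motive on the line bundle in rank $3$}\label{sec:dependence}

In this section $g\geq2$, $\ell\geq4g+2$ is even, and cohomology has rational coefficients. We show that $H^{2\ell+4}(\cM^{\Dol}_N(3,0))$ has infinite monodromy as $N$ moves in $\Pic^\ell(X)$. The source of the monodromy is a relation between tautological classes in rank two, which acquires a correction term in families.

\subsection{Tautological classes}

Let $e_1,\dots,e_{2g}$ be a basis of $H^1(X)$. For the universal line bundle $Q$ over the Picard stack $\sPic^n$, write
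\[c_1(Q)=z+\sum_a\zeta_ae_a+n[\mathrm{pt}],\qquad\Big(\sum_a\zeta_ae_a\Big)^2=-2\theta[\mathrm{pt}].\]
Then $H^\bullet(\sPic^n)=\QQ[z]\otimes\Lambda(\zeta)$, and $\theta$ is a nondegenerate $2$-form in the $\zeta_a$.

For a semisimple group, the cohomology of each component of the stack of bundles is freely generated by the K\"unneth components of the basic characteristic classes \cite{AB}. Let $A$ be this ring for $\PGL_2$-bundles of even degree. Restrict to the bundles $\mathbb P(Q\oplus\cO_X)$, and regard $n$ as an indeterminate of degree zero. Expanding $c_1(Q)^2$, we get an identification
\[A=\QQ[z^2,\ z\zeta_a,\ nz-\theta]\subset\QQ[z,n]\otimes\Lambda(\zeta).\]

\begin{lemma}\label{lem:A}\mbox{}
\begin{enumerate}
\item $nh(z)\in A$ if and only if $h$ is odd and divisible by $z^3$.
\item If $n\sum_ah_a(z)\zeta_a\in A$, then every $h_a$ is divisible by $z^4$.
\item If $h(n)z^\ell\in A$, then $h$ is even and has degree at most $\ell-2g$.
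\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=nz-\theta$. The monomials $\alpha^iz^k\zeta_I$ with $k\in\ZZ$ form a basis of $\QQ[z^{\pm1},n]\otimes\Lambda(\zeta)$. Those with $k\geq|I|$ and $k\equiv|I|\pmod 2$ form a basis of $A$. Substitute $n=(\alpha+\theta)/z$. Then (1) follows from $\theta\neq0$. Part (2) holds because multiplication by $\theta$ is injective on linear forms, as $g\geq2$. For (3), the coefficient of $n^j$ in $h$ can be nonzero only if $j$ is even and $\ell-j\geq2\min(j,g)$. Since $\ell\geq3g$, this forces $j\leq\ell-2g$.
\end{proof}

For $\SL_3$, write the Chern roots of a split bundle as $x_i+\sum_a\xi_{ia}e_a+n_i[\mathrm{pt}]$, for $i=1,2,3$. Their sum is zero. Put
\[z=x_1-x_2,\quad\zeta_a=\xi_{1a}-\xi_{2a},\quad n=n_1-n_2,\qquad w=x_3,\quad\zeta'_a=\xi_{3a},\quad n'=n_3.\]
Then $B=H^\bullet(\Bun_{\SL_3})$ embeds in $\Pi=\QQ[z,w,n,n']\otimes\Lambda(\zeta,\zeta')$, on which $S_3$ acts. Give the variables $x_i$, $\xi_{ia}$, $n_i$ the \emph{levels} $0$, $1$, $2$. The subrings $A$ and $B$ are graded by level, since their generators are homogeneous.

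\begin{lemma}\label{lem:B}
$B=\Pi^{S_3}\cap A[w,\zeta',n']$.
\end{lemma}

\begin{proof}
For an affine $\QQ$-variety $Y$, let $\cO(Y)^X$ be the superalgebra which represents the functor $C\mapsto Y((C\otimes H^\bullet(X))_{\mathrm{even}})$. It is an $\cO(Y)$-algebra. Its formation commutes with \'etale base change, because $H^{>0}(X)$ is nilpotent. If $\mathfrak t$ is the Cartan subalgebra, then $\Pi$, $A[w,\zeta',n']$ and $B$ are the algebras attached to $\mathfrak t$, $\mathfrak t/S_2$ and $\mathfrak t/S_3$.

Hence $B$ and $\Pi^{S_3}$ agree after inverting the discriminant. Expand $y\in\Pi^{S_3}$ in a basis of the free $\cO(\mathfrak t/S_3)$-module $B$. The coefficients can only have poles along the discriminant curve, which is irreducible. The map $\mathfrak t/S_2\to\mathfrak t/S_3$ is \'etale at the generic point of $\{z=0\}$, and this point lies over the generic point of that curve. So there are no poles if $y\in A[w,\zeta',n']$. The other inclusion is clear.
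\end{proof}

\subsection{A relation in rank two}

Let $U$ be a smooth connected affine curve, with maps $p_1,\dots,p_\ell:U\to X$ whose values are everywhere pairwise distinct. Put $N_u=\cO_X(\sum_ip_i(u))$. We shrink $U$ so that, for all the families below, the cohomology groups of the fibres in degrees at most $2\ell+5$ form local systems compatible with base change. Since $H^2(U)=0$, on $\sPic^n\times U$ we have
\begin{equation}\label{eq:euler}
\prod_{i=1}^\ell c_1(Q|_{p_i})=z^{\ell-1}(z+\eta),\qquad\eta=\sum_{a,i}\zeta_a\,p_i^*e_a.
\end{equation}
Let $\fN\to U$ be the family of stacks of semistable $N_u$-twisted $\PGL_2$-Higgs bundles of even degree. For the relations in odd degree and with a fixed twist, see Hausel and Thaddeus \cite{HT}.

\begin{proposition}\label{prop:ranktwo}\mbox{}
\begin{enumerate}
\item $A^i\to H^i(\fN_u)$ is bijective for $i<2\ell$.
\item The class $n^2z^{\ell-1}(z+\eta)\in A\otimes H^\bullet(U)$ vanishes on $\fN$.
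\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: counting relations.} Write $N=N_u$. The unstable Harder--Narasimhan strata of the stack of bundles are indexed by $n=2,4,\dots$. On such a stratum, $\ad P$ has a filtration $Q\subset\fb\subset\ad P$ with quotients $Q$, $\cO_X$, $Q^{-1}$, where $\deg Q=n$. The stratum has the cohomology of $\sPic^n$. Its normal space $H^1(Q^{-1})$ has dimension $n+g-1$. A Higgs field on $P$ is semistable exactly when its image $\bar\varphi\in H^0(Q^{-1}\otimes N)$ is nonzero.

The forgetful map from $\fN_u$ is transversal to the strata. To see this, it suffices to show that $\HH^2(\fb\to\ad P\otimes N)=0$. The dual space consists of the sections $\psi$ of $\ad P\otimes K_X\otimes N^{-1}$ such that $[\psi,\varphi]$ takes values in $Q\otimes K_X$. For degree reasons, $\psi$ takes values in $Q\otimes K_X\otimes N^{-1}$. The component of $[\psi,\varphi]$ in $(\fb/Q)\otimes K_X$ is then a nonzero multiple of $\psi\bar\varphi$. So $\psi=0$.

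The Rees construction retracts the preimage of the stratum onto the space of pairs $(Q,\bar\varphi)$. This is $\Sym^m(X)$ with $m=\ell-n$, and it is empty if $m<0$. By Macdonald \cite{Mac}, the map $H^\bullet(\sPic^n)\to H^\bullet(\Sym^mX)$ is surjective, and it is bijective in degrees at most $m$. So if $m\leq2g-2$, its kernel vanishes in degrees at most $2(m+1-g)$. If $m\geq2g$, then $\Sym^m(X)$ is a projective bundle over the Jacobian. The kernel then starts in degree $2(m+1-g)$, where it has dimension one.

Over the semistable bundles, $\fN_u$ is a vector bundle. The cohomology of this open stratum is a quotient of $A$ \cite{AB}. Thus all strata have pure cohomology, and all Gysin sequences break into short exact sequences. Note that
\[2(m+1-g)+2(n+g-1)=2\ell.\]
It follows that $A\to H^\bullet(\fN_u)$ is surjective, that it is bijective in degrees smaller than $2\ell$, and that its kernel $\mathcal R$ in degree $2\ell$ has dimension $\ell/2-g$. This proves (1).

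\emph{Step 2: the shape of a relation.} Let $\kappa\in\mathcal R$. By (1) and the Leray sequence, there is a class $\tilde\kappa\in\kappa+A^{2\ell-1}\otimes H^1(U)$ which vanishes on $\fN$. We claim that, for some polynomial $h$,
\begin{equation}\label{eq:shape}
\tilde\kappa=h(n)\,z^{\ell-1}(z+\eta).
\end{equation}

Let $\mathfrak H\to U$ be the stack of all $\PGL_2$-Higgs bundles of even degree with $\det\varphi\neq0$, semistable or not. A section of $\ad P\otimes K_X\otimes N^{-1}$ is nilpotent, so it vanishes if it commutes with such a $\varphi$. Hence $\mathfrak H$ is smooth of relative dimension $3\ell$. Its unstable objects are Borel bundles with a Higgs field whose diagonal part is nonzero. These form a stack of relative dimension $2\ell$. So the unstable locus has codimension $\ell$. Therefore, on each open substack of finite type, $\tilde\kappa$ is the class of a cycle of codimension $\ell$ supported on the unstable locus.

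Fix an even integer $n$. Let $\mathfrak T$ be the stack of triples $(u,Q,s)$, where $\deg Q=n$ and $s\in H^0(N_u)$ has simple zeros, together with an ordering $q_1,\dots,q_\ell$ of the zeros. Map it to $\mathfrak H$ by $(\mathbb P(Q\oplus\cO_X),\operatorname{diag}(s,-s))$. This map is representable and unramified, with normal bundle
\[\bigoplus_\pm\HH^1\big(Q^{\pm1}\xrightarrow{\ s\ }Q^{\pm1}\otimes N_u\big)=\bigoplus_{i=1}^\ell\big((Q\otimes N_u)_{q_i}\oplus(Q^{-1}\otimes N_u)_{q_i}\big).\]
Let $b_i,c_i$ be fibre coordinates on the two summands at $q_i$.

Work in an analytic chart of $\mathfrak H$, and let $I$ be the ideal of $\mathfrak T$. On a disc around $q_i$, write $\varphi=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ with $b,c\in I$. The function $a^2+bc$ has a unique critical point in the disc. Its critical value is congruent to $b_ic_i$ modulo $I^3$. On the unstable locus $a^2+bc$ is a square, so its two zeros in the disc coincide and the critical value vanishes. Hence the normal cone of the unstable locus lies in $\{b_1c_1=\dots=b_\ell c_\ell=0\}$. This is a union of $2^\ell$ subbundles of corank $\ell$.

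The pullback of a cycle is computed by intersecting its normal cone with the zero section \cite[Chapter 6]{Ful}. So, on each component of $\mathfrak T$, the class $\tilde\kappa$ is a linear combination of the products $\prod_ic_1((Q^{\pm1}\otimes N_u)_{q_i})$. Restrict to $\sPic^n\times U$, taking for $s$ the canonical section of $N_u$. By \eqref{eq:euler}, $\tilde\kappa$ becomes a multiple of $z^{\ell-1}(z+\eta)$. This holds for all even $n$, and $\tilde\kappa$ is a polynomial in $n$. This proves \eqref{eq:shape}.

\emph{Step 3.} For $n=0$ the objects of $\mathfrak T$ are semistable, so $h(0)=0$. By Lemma \ref{lem:A}(3), $\mathcal R$ is contained in the span of $n^2z^\ell,n^4z^\ell,\dots,n^{\ell-2g}z^\ell$. Both spaces have dimension $\ell/2-g$, so they are equal. Taking $\kappa=n^2z^\ell$ in \eqref{eq:shape} gives (2).
\end{proof}

\subsection{The cohomology in rank three}

Write $p:\fM_u\to\cM_u$ for the stack and the moduli space of semistable $N_u$-twisted $\SL_3$-Higgs bundles.

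\begin{lemma}\label{lem:range}
$B^i\to H^i(\fM_u)$ is bijective for $i\leq2\ell+4$.
\end{lemma}

\begin{proof}
Put $N=N_u$ and $m=\ell-2g+1$. Let $\mu_1\geq\mu_2\geq\mu_3$ be the Harder--Narasimhan slopes of a bundle $E$, counted with multiplicity. Its stratum has codimension at least $\sum_{i<j}(\mu_i-\mu_j)$. A semistable bundle of rank $k$ and slope $\mu$ has at most $k\max(0,\mu+1)$ independent sections. So Serre duality gives
\[h^1(\End(E)\otimes N)\leq\sum_{i<j}\max(0,\mu_i-\mu_j-m).\]
Thus the Higgs bundles over this stratum form a stack of dimension at most
\[8\ell-\sum_{i<j}\min(\mu_i-\mu_j,m).\]
The same count shows that the stack of all $\GL_2$-Higgs bundles has dimension at most $4\ell$.

Let $\mathfrak B\subset\Bun_{\SL_3}$ be the open substack where $\mu_1-\mu_3\leq m$. By these bounds, its complement has codimension at least $2m$, and so has the preimage of that complement in $\fM_u$. Over $\mathfrak B$, the stack of all Higgs bundles is a vector bundle of total dimension $8\ell$.

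Consider an unstable point of this vector bundle. Up to duality, it has an invariant line subbundle $E'$ of positive degree, with quotient $E''$. We have $\mu_{\min}(E'')\geq\mu_3\geq-m$ and $\deg E''<0$, so $\mu_{\max}(E'')<m$. Hence $H^1(E''^*\otimes E'\otimes N)=0$. By Riemann--Roch, the stack of extensions of the two given Higgs bundles has dimension $2\ell$. The Higgs bundle $E''$ determines $E'$, so the unstable locus has dimension at most $6\ell$. Its codimension is therefore at least $2\ell\geq2m$.

Removing a closed substack of codimension at least $2m$ from a smooth stack does not change its cohomology in degrees at most $4m-2$. Finally, $4m-2\geq2\ell+4$.
\end{proof}

Let $H\cong\GL_2$ be the Levi subgroup of $\SL_3$ with root $z$, and let $T$ be the maximal torus. Let $\fM_H$ and $\fM_T$ be their stacks of semistable $N_u$-twisted Higgs bundles of degree zero.

\begin{lemma}\label{lem:descent}
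If $y\in B^k$ vanishes on $\fM_H$, then its image in $H^k(\fM_u)$ is pulled back from $\cM_u$.
\end{lemma}

\begin{proof}
For a good moduli map, the stalk of the derived direct image of $\QQ$ at a point is the cohomology of the classifying space of the polystable stabiliser. This follows from the local quotient presentation and the Kempf--Ness retraction \cite{Nee}. In particular, this direct image commutes with restriction to closed subvarieties.

Let $Z\subset\cM_u$ be the strictly semistable locus, and let $Z'\subset Z$ be the locus of sums of three Higgs line bundles. Let $\fZ$ and $\fZ'$ be their preimages in $\fM_u$, and let $\fZ'_H$ be the preimage of $Z'$ in $\fM_H$. The cone of $\QQ\to Rp_*\QQ$ is supported on $Z$. So it suffices to prove that $y|_\fZ=0$.

The map from the moduli space of $\fM_H$ to $Z$ is finite. Over $Z\setminus Z'$ it is bijective and preserves the polystable stabilisers. Comparing stalks, we get an exact sequence
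\[H^{k-1}(\fZ'_H)\longrightarrow H^k(\fZ)\longrightarrow H^k(\fM_H)\oplus H^k(\fZ').\]
Comparing stalks again, and using Borel's description of the cohomology of a classifying space, we find $H^\bullet(\fZ')=H^\bullet(\fM_T)^{S_3}$ and $H^\bullet(\fZ'_H)=H^\bullet(\fM_T)^{S_2}$. These Hodge structures are pure.

The class $y$ vanishes on $\fM_H$, hence on $\fM_T$ and on $\fZ'$. So $y|_\fZ$ lies in $W_{k-1}H^k(\fZ)$. But $W_{k-1}H^k(\fM_u)=0$, as $\fM_u$ is smooth. Morphisms are strict for the weight filtration, so $y|_\fZ=0$.
\end{proof}

We now define the class which detects the monodromy. The form $q=z^2+3w^2$ is $S_3$-invariant. Put
\[f=3(\ell+2)q-4\ell z^2,\qquad\phi_3=z^\ell f.\]
Let $\phi_1,\phi_2$ be obtained from $\phi_3$ by permuting the indices cyclically, and set
\[y=n_2n_3\phi_1+n_1n_3\phi_2+n_1n_2\phi_3\in\Pi^{S_3}.\]
We use polar coordinates $z=\rho\sin t$, $\sqrt3\,w=\rho\cos t$. The mirror $x_1=x_3$ is then $t=t_0=\pi/3$. We have $\phi_3=\rho^{\ell+2}h(t)$, where
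\[h'(t)=\ell(\ell+2)\sin^{\ell-2}(t)\cos(t)\sin(3t).\]
Therefore
\begin{equation}\label{eq:h}
h'(t_0)=0,\qquad h'''(t_0)=-\tfrac32\,\ell(\ell+2)(\ell-5)\sin^{\ell-3}(t_0)\neq0.
\end{equation}

\begin{lemma}\label{lem:y}
The class $y$ lies in $B^{2\ell+4}$. Its image in $H^{2\ell+4}(\fM_u)$ is pulled back from $\cM^{\Dol}_{N_u}(3,0)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:expand}
y=-\tfrac14n^2\phi_3+\tfrac12nn'(\phi_2-\phi_1)+\tfrac14n'^2(\phi_3-2\phi_1-2\phi_2).
\end{equation}
The polynomial $\phi_2-\phi_1$ is odd in $z$. It is divisible by $z^3$, by symmetry and because $h'(t_0)=0$. The coefficient of $n'^2$ is even in $z$, and $n^2z^6\in A$. So $y\in B$ by Lemmas \ref{lem:A}(1) and \ref{lem:B}.

On $\fM_H$ we have $n'=0$, so $y$ vanishes there by Proposition \ref{prop:ranktwo}(2). By Lemma \ref{lem:descent}, $y$ comes from a class on $\cM_u$. The group $\Gamma=\Jac(X)[3]$ fixes $y$, so we may average this class over $\Gamma$. Now $\cM^{\Dol}_{N_u}(3,0)=(\cM_u\times\Jac(X)\times H^0(N_u))/\Gamma$. Hence every $\Gamma$-invariant class on $\cM_u$ is a restriction from $\cM^{\Dol}_{N_u}(3,0)$.
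\end{proof}

\subsection{The monodromy}

\begin{proposition}\label{prop:monodromy}
Let $S^1\to U$ be a loop whose class in $H_1(\Pic^\ell(X),\QQ)$ is nonzero. Its monodromy on $H^{2\ell+4}(\cM^{\Dol}_{N_u}(3,0))$ is not the identity.
\end{proposition}

\begin{proof}
Pull all the families back to $S^1$, and let $\epsilon$ generate $H^1(S^1)$. We can choose the basis $e_a$ so that $\eta=\epsilon\zeta_1$.

Suppose that the monodromy is trivial. By the Wang sequence, the class provided by Lemma \ref{lem:y} extends to the family of moduli spaces over $S^1$. By the Wang sequence and Lemma \ref{lem:range}, the pullback of this extension to the family of stacks $\fM_u$ has the form
\[y+\epsilon y',\qquad y'\in B^{2\ell+3}.\]

Restrict it to the objects $(E\otimes J\oplus J^{-2},\varphi\oplus0)$, where $(E,\varphi)$ is a semistable $\SL_2$-Higgs bundle and $J\in\sPic^0$. On this stack $n'=0$. By \eqref{eq:expand} and Proposition \ref{prop:ranktwo}(2), the restriction is $\epsilon\beta$, where
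\[\beta=y'|_{n'=0}+\tfrac14n^2z^{\ell-1}f\zeta_1\in A\otimes\Lambda(\zeta')[w].\]
The map to the moduli space factors through $\sPic^0\to\Jac(X)$ in the variable $J$. Also $H^\bullet(\sPic^0)=H^\bullet(\Jac(X))[w]$. So the coefficients of the positive powers of $w$ in $\epsilon\beta$ vanish in cohomology.

For $i\geq2$, the coefficient of $w^i$ in $\beta$ has degree at most $2\ell-1$. Pullback from $\PGL_2$-Higgs bundles of even degree to $\SL_2$-Higgs bundles is injective on rational cohomology. By Proposition \ref{prop:ranktwo}(1), multiplication by $\epsilon$ embeds $A^{<2\ell}$ in the cohomology of the family over $S^1$. We conclude that, as an element of $\Pi$,
\begin{equation}\label{eq:constraint}
\beta\text{ has degree at most one in }w.
\end{equation}

We show that no $y'\in B^{2\ell+3}$ satisfies \eqref{eq:constraint}. We may replace $y'$ by its component of level $5$. Write $y'=y'_0+y'_1+y'_2$, where $y'_j$ has degree $j$ in the $n_i$. Then $y'_j$ has degree $5-2j$ in the $\xi_{ia}$ and degree $\ell-1+j$ in the $x_i$. Each $y'_j$ is $S_3$-invariant.

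By \eqref{eq:constraint}, $y'_0$ is divisible by $z^{\ell-2}$. By symmetry, it is divisible by the $(\ell-2)$-th power of each of the three positive roots. Its degree in the $x_i$ is only $\ell-1$, so $y'_0=0$.

Similarly, the value of $y'_1$ at $(n_1,n_2,n_3)=(1,-1,0)$ is divisible by $(x_1-x_2)^{\ell-1}$. The three cyclic permutations of $(1,-1,0)$ add up to zero. Taking the coefficient of a monomial in the $\zeta_a,\zeta'_a$, we get a relation
\[(x_1-x_2)^{\ell-1}l_3+(x_2-x_3)^{\ell-1}l_1+(x_3-x_1)^{\ell-1}l_2=0\]
with linear forms $l_i$. Differentiate twice along each of two of the mirrors. This kills two of the terms. Since $\ell\geq5$, it kills the third only if that term is zero. Hence all $l_i$ vanish, and $y'_1=0$.

So $y'=y'_2$. It is linear in the $\xi_{ia}$. Write $dx_i$ for $\xi_{i1}$, and write the part of $y'$ with $a=1$ as
\[n_2n_3\omega_1+n_1n_3\omega_2+n_1n_2\omega_3.\]
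The $\omega_i$ are polynomial $1$-forms on $\mathfrak t$, permuted by $S_3$. By \eqref{eq:constraint}, $\omega_3\equiv z^{\ell-1}f\,dz$ modulo $z^\ell$. In particular $\omega_3\neq0$. Moreover $\omega_3$ is divisible by $z^{\ell-1}$ and invariant under $z\mapsto-z$. Such forms are spanned by $z^{\ell-1}w^2dz$, $z^{\ell+1}dz$ and $z^\ell w\,dw$. So we can write
\[\omega_3=c_1\,d\phi_3+c_2\,d(z^{\ell+2})+c_3\,z^\ell dq.\]

Now we use that $y'\in A[w,\zeta',n']$. As in \eqref{eq:expand}, the coefficient of $n'$ in $y'$ is $\frac12n(\omega_2-\omega_1)$ plus terms with $a\neq1$. By parts (1) and (2) of Lemma \ref{lem:A}, $\omega_2-\omega_1$ is divisible by $z^3$. By symmetry, $\omega_3$ and its reflection in the mirror $t=t_0$ differ by a form which vanishes to order three along that mirror. Write $\omega_3=\rho^{\ell+2}\big(a(t)\,dt+b(t)\,d\rho/\rho\big)$. Then this condition gives
\[a(t_0)=b'(t_0)=a''(t_0)=0,\]
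where
\[a=c_1h'+c_2(\sin^{\ell+2})',\qquad b=(\ell+2)(c_1h+c_2\sin^{\ell+2})+2c_3\sin^\ell.\]
By \eqref{eq:h}, the three equations give in turn $c_2=0$, $c_3=0$ and $c_1=0$. This contradicts $\omega_3\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dependence}]
By Theorem \ref{thm:main}(3), we only need to consider trivial algebroids. Put $\mathbf H_N=H^{2\ell+4}(\cM^{\Dol}_N(3,0))$. These groups form an admissible variation of mixed Hodge structure over each stratum of an algebraic stratification of $\Pic^\ell(X)$. The components of the locus of Hodge classes in such a variation are algebraic \cite{BPS}. Apply this to $\Hom(\mathbf H_{L^{-1}},\mathbf H_N)$, where invertibility is constant along each component. We see that the set of $N$ with $\mathbf H_N\cong\mathbf H_{L^{-1}}$ is a countable union of algebraic subvarieties.

Suppose that this set is uncountable. Then it contains a curve. Every line bundle of degree $\ell$ has a section with simple zeros, so this curve is dominated by a curve $U$ as above. After shrinking $U$, the groups $\mathbf H_{N_u}$ form a graded-polarisable variation with an integral structure, and all its fibres are isomorphic.

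On the universal cover of $U$, the Hodge filtration is a holomorphic map with values in one orbit of the countable group of rational linear automorphisms. It is therefore constant, and the monodromy acts by automorphisms of the mixed Hodge structure. On the weight graded pieces it preserves a lattice and the Hodge metric, so it acts there through a finite group. An automorphism of a mixed Hodge structure which is trivial on the graded pieces is the identity. So the monodromy group is finite.

The map $U\to\Pic^\ell(X)$ is not constant, so some loop has nonzero class in $H_1(\Pic^\ell(X),\QQ)$. A power of this loop contradicts Proposition \ref{prop:monodromy}. The assertion about motives follows by taking Hodge realisations.
\end{proof}

\section{Lie algebroids of higher rank}\label{sec:higher}

Here $\cL=(V,[\cdot\,,\cdot],\delta)$ has arbitrary rank, and all connections are flat unless stated otherwise. We use two facts about $\pi:\cM^{\Hod}_\cL(r,d)\to\Aone$ which hold in this generality. All limits as $t\to0$ exist \cite[Lemma 4.5]{AO}. There is also a determinant map to $\cM^{\Hod}_\cL(1,d)$ \cite[\S9.2]{AO}.

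\begin{proof}[Proof of Theorem \ref{thm:higher}]
Let $\overline\cM$ be the closure of $\pi^{-1}(\CC^*)\cong\cM_\cL(r,d)\times\CC^*$. We claim that
\begin{equation}\label{eq:closed}
d_\cL(\operatorname{tr}\varphi)=0\quad\text{for all }(E,\varphi)\in\overline\cM\cap\pi^{-1}(0).
\end{equation}
By the determinant map, we may assume that $r=1$. We have $H^1(V^*)=0$. So, locally on $\Pic^d(X)$, the Poincar\'e bundle has a family of $\cL$-connections $\nabla_0$, not necessarily flat. Let $F_0$ be its curvature. Every $(\lambda,\cL)$-connection has the form $\lambda\nabla_0+\omega$ with $\omega\in H^0(V^*)$, and its curvature is $\lambda(\lambda F_0+d_\cL\omega)$. Hence $\lambda F_0+d_\cL\omega$ vanishes on $\overline\cM$. Setting $\lambda=0$ gives \eqref{eq:closed}.

Each irreducible component of $\overline\cM$ is invariant, so it meets $\pi^{-1}(0)$. It does so in codimension one. Therefore $\dim\cM_\cL(r,d)=\dim(\overline\cM\cap\pi^{-1}(0))$, unless both spaces are empty. On the other hand, $\cM^{\Dol}_{V^*}(r,d)$ is non-empty, and it is the product of its trace-free part with $H^0(V^*)$. So \eqref{eq:closed} gives the stated inequality. The degree of the $E$-polynomial is twice the dimension, so the classes in $\hat K(\VarC)$ differ if $c(\cL)>0$.

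Suppose that $V$ is semistable, and put $\mu=\mu(V^*)>2g-2$. Then $h^0(V^*)\geq2(\mu+1-g)>0$. Choose $0\neq\sigma\in H^0(V^*)$, and define
\[\delta=0,\qquad[v,v']=\sigma(v)v'-\sigma(v')v.\]
This is a Lie algebroid, with $d_\cL\omega=-\sigma\wedge\omega$. If $c(\cL)=0$, all sections of $V^*$ lie in the line subbundle generated by $\sigma$. This subbundle has degree at most $\mu$. So $h^0(V^*)\leq\max(g,\mu+1-g)<2(\mu+1-g)$, a contradiction.

Suppose finally that $\mu_{\max}(V)<-2g$ and $c(\cL)=0$. Then $H^1(V^*(-2x))=0$ for all $x\in X$, so the global sections of $V^*$ generate its $1$-jets. Since $d_\cL:V^*\to\Lambda^2V^*$ is a differential operator of order at most one, it vanishes identically. The Leibniz rule gives $\delta^t(df)\wedge\omega=0$ for all local functions $f$ and all local sections $\omega$. As $\rk(V)\geq2$, this forces $\delta=0$. Then $d_\cL$ is minus the transpose of the bracket, so the bracket vanishes too.
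\end{proof}

\end{document}
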